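\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\textbf{QED}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}

\title{Asymptotic completeness and global linearization for resonant
Klein-Gordon systems in $2$ space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct modified wave operators, for Schwartz data of any size, for the
non-linear Klein-Gordon systems in $2$ space dimensions in which some fields are
free and the others enter the interaction affinely. The masses may be resonant.
The operators are $C^\infty$ diffeomorphisms of the Schwartz space onto itself.
For Lorentz invariant systems they linearize globally the non-linear
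representation of the Poincar\'e group. This removes the smallness condition from
a theorem of Taflin and settles the completeness question left open there. We
also find the exact size of the data at which his wave operator breaks down.
\end{abstract}

\section{Introduction}

This article deals with long range scattering for non-linear Klein-Gordon (NLKG)
systems
\begin{equation}\label{nlkg}
(\square+M^2)\varphi=F(\varphi,\partial\varphi),\qquad
M=\operatorname{diag}(m_1,\dots,m_n),\quad m_j>0 .
\end{equation}
Here $\varphi:\R\times\R^2\to\R^n$, $\square=\partial_t^2-\Delta$, and $F$ is real
and $C^\infty$, with $F(0)=0$ and $dF(0)=0$. Quadratic terms can be of long range
when there is a mass resonance $m_j=\pm m_k\pm m_l$. Taflin \cite{T} studied the
two basic examples
\begin{align}
(\square+m^2)\varphi_1&=0, & (\square+4m^2)\varphi_2&=\varphi_1^2, \label{easy}\\
(\square+m^2)\varphi_1&=\varphi_1\varphi_2, & (\square+4m^2)\varphi_2&=0. \label{hard}
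\end{align}
He constructed modified wave operators which intertwine the linear and non-linear
representations of the Poincar\'e group near the identity. For (\ref{easy}) they
are everywhere defined and complete. For (\ref{hard}) the scattering data of
$\varphi_2$ must be small, and asymptotic completeness was left open.

We allow any number of fields, any masses and derivative couplings, under one
assumption, which (\ref{easy}) and (\ref{hard}) satisfy:
\begin{quote}
(H) The fields split as $\varphi=(\varphi',\varphi'')$, the components of $F$
corresponding to $\varphi'$ vanish, and $F$ is affine in
$(\varphi'',\partial\varphi'')$.
\end{quote}
Our results are the following.

1) Modified wave operators exist for all Schwartz data, and they are
diffeomorphisms of the Schwartz space onto itself (Theorem \ref{main}). The energy
can grow like an arbitrarily large power of $t$, and we compute the exponent.

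2) These operators intertwine the linear and non-linear representations for all
data and all group elements (Theorem \ref{main}). So the linearization, which
always exists formally for massive fields \cite{T84}, is here global and
$C^\infty$.

3) For (\ref{hard}), the operator of \cite{T} extends to the set
$\|\hat f_{2,+}\|_{L^\infty}<2m$, in the notation of that paper. It becomes
unbounded at the boundary, for every $f_2$ with
$\|\hat f_{2,+}\|_{L^\infty}=2m$ and a suitable $f_1$ (Theorem \ref{sharp}). Thus
large data require a different asymptotic condition.

The difficulty in (\ref{hard}) is that each ray carries a growing mode $t^{\sigma}$
and a decaying mode $t^{-\sigma}$, with $\sigma$ proportional to the amplitude of
$\varphi_2$. Once $\sigma\ge1/2$, the corrections to the first mode hide the second.
We separate the modes by smooth spectral cut-offs. This refers to an origin in
space-time, and we restore covariance by attaching the origin to the free field.

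The closest work besides \cite{T} is that of Sunagawa \cite{Su1,Su2}, on
(\ref{easy}) and on related cubic systems in one dimension; see also \cite{MSU}.
For small data, resonant systems satisfying a null condition are treated in
\cite{DFX,KOS}. Global existence and decay for small data in the fully coupled case
$F=(\varphi_1\varphi_2,\varphi_1^2)$ are proved in \cite{KS}. That case does not
satisfy (H), and we claim nothing about it. For Schr\"odinger equations, power-like
corrections of the amplitude appear in \cite{KMSU}, small solutions of the resonant
quadratic system are described in \cite{MU}, and large final data for the scalar
equation are treated in \cite{SW}.

We use several known techniques: hyperbolic coordinates and vector fields
\cite{K85}, a normal form \cite{Sh}, the reduction to an ordinary differential
system along rays \cite{DFX,Su2}, and approximate solutions of high order for large
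scattering data \cite{LS}. Integrating some modes forward and the others from
infinity goes back to Levinson \cite{Lev}.

We now fix the notation. Put $a(t)=(\varphi(t),\partial_t\varphi(t))$,
$E=H^{1/2}\times H^{-1/2}$ and $E_\infty=\mathcal S(\R^2,\R^n)^2$, and let $V(t)$ be
the free evolution. Points of Minkowski space are written $X=(t,x)$, with
$X\cdot X=t^2-|x|^2$. Let $H=\{y: y\cdot y=1,\ y^0>0\}$, with its invariant metric
and measure. We define $\mathcal S(H)$ by the coordinates $\vec y=(y^1,y^2)$. The free
solutions with data in $E_\infty$ are
\begin{equation}\label{free}
\psi_A(X)=2\re\Big(\frac{M}{2\pi i}\int_H e^{iM X\cdot y}A(y)\,dy\Big),
\qquad A\in\mathcal S(H,\mathbb C^n).
\end{equation}
We identify the Cauchy data of $\psi_A$ with $A$, and write $A=(A',A'')$. In the
variables of \cite{T}, $A_j(y)=\frac12\hat f_{j,+}(-m_j\vec y)$.

Let $\mathcal P$ be the connected Poincar\'e group, with elements $gX=\Lambda X+z$.
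Let $\mathcal P_F$ be the subgroup leaving $F$ invariant. It contains the
translations, and it equals $\mathcal P$ for (\ref{easy}) and (\ref{hard}). The action
$\varphi\mapsto\varphi\circ g^{-1}$ defines a representation $U$ of $\mathcal P_F$ on the
Cauchy data of (\ref{nlkg}). On free solutions it gives
\[
(U^1_gA)(y)=e^{-iMz\cdot y}A(\Lambda^{-1}y).
\]

With $\xi=(\varphi,\partial\varphi)$, (H) gives $F(\xi)=G(\xi')\xi$, where
\[
G(\xi')\eta=\int_0^1\partial_{\xi'}F(s\xi',0)\eta'\,ds+\partial_{\xi''}F(\xi',0)\eta'' .
\]
The matrix $G$ vanishes at $0$ and is covariant under $\mathcal P_F$. If
$\varphi'=\psi_B$, then (\ref{nlkg}) is the linear equation
\begin{equation}\label{lin}
D_B\varphi:=(\square+M^2)\varphi-G(\psi_B,\partial\psi_B)(\varphi,\partial\varphi)=0 .
\end{equation}

Inside the forward cone write $X=\rho y$ with $y\in H$, and let
$y_\beta=\partial_\beta\rho$ for $\beta=0,1,2$. For a complex vector $w$ put
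$\xi(w)=\big(2\re(e^{iM\rho}w),\,2\re(iMy_\beta e^{iM\rho}w)_{\beta}\big)$. With
$G_1=dG(0)$, define the real-linear map
\begin{equation}\label{N}
\mathcal N_B(\rho,y)w=(2iM)^{-1}e^{-iM\rho}\,G_1\big(\xi(B(y))\big)\,\xi(w),
\qquad w\in\mathbb C^n=\R^{2n}.
\end{equation}
It is a finite trigonometric sum in $\rho$. Its mean value $J=J_B(y)$ is the resonant
part of the interaction, and is a Schwartz function of $y$.

Let $\sigma_+=\sigma_+(B)\geq 0$ and $\sigma_-=\sigma_-(B)\le0$ be the supremum and
infimum, over $y$, of the real parts of the eigenvalues of $J_B(y)$. Let $\mu_B(A)$ be
the supremum of $\re\zeta$ over the pairs $(y,\zeta)$ for which $A(y)$ has a non-zero
component in the generalized eigenspace of $J_B(y)$ belonging to $\zeta$. Then
$\sigma_-\le\mu_B(A)\le\sigma_+$ for $A\ne0$, and $\mu_B(0)=-\infty$. The first
approximate solution is
\begin{equation}\label{aplus}
a^{(+)}(A)(t)=V(t)\big[(1+t/y^0)^{J_{A'}}A\big].
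\end{equation}
For (\ref{hard}) we choose units with $m=1$. Then
\begin{equation}\label{Jhard}
Jw=\big(\tfrac1{2i}A_2\bar w_1,\,0\big),\qquad
\sigma_\pm=\pm\tfrac12\|A_2\|_{L^\infty},
\end{equation}
and (\ref{aplus}) is the approximate solution of \cite{T}.\footnote{Our computation
gives the opposite sign for the operator called $L$ in \cite{T}.}

Two scales of spaces will be used. The Lorentz fields
$L_j=x_j\partial_t+t\partial_j$ ($j=1,2$) and $L_3=x_1\partial_2-x_2\partial_1$ are
tangent to $H$, and $\Delta_H=L_1^2+L_2^2-L_3^2$. Let $L$ denote any product of the
$L_j$, and $Z$ any product of the $L_j$ and $\partial_\beta$. Put $\rho=0$ outside the
forward cone, and $\kappa=(1+|t|+|x|)/(1+\rho)$. The space $\X^\mu$ consists of the
$\varphi\in C^\infty(\R,\mathcal S(\R^2))$, and $\Y^\mu$ of the
$W\in C^\infty([1,\infty[\,\times H)$, such that for all $Z,L,k,N$
\[
|Z\varphi|\le C(1+t)^{\mu-1}\kappa^{-N}\quad(t\ge0),\qquad
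|\partial_\rho^kLW|\le C\rho^{\mu}(y^0)^{-N}.
\]
If $\varphi\in\X^\mu$, then $\|Z\varphi(t)\|_{L^2}=O(t^\mu)$. The space $\X^\mu$ is
translation invariant, because a translation changes $\rho^2$ by $O(1+|X|)$, so that
$\kappa(X+z)\ge c\,\kappa(X)^{1/2}$.

For $\rho\le2$ we have $\kappa\simeq1+|X|$. For $\rho\ge1$ we have $\kappa\simeq y^0$ and
\begin{equation}\label{coord}
\partial_\rho=y^\beta\partial_\beta,\qquad
\partial_\beta=y_\beta\partial_\rho+\rho^{-1}\sum_jc_{\beta j}(y)L_j,\qquad
\rho\,\square\,\rho^{-1}=\partial_\rho^2-\rho^{-2}\Delta_H,
\end{equation}
where the $c_{\beta j}$ and their derivatives have polynomial growth. Fix a smooth
$\chi$, equal to $0$ for $\rho\le1$ and to $1$ for $\rho\ge2$. Then
\[
\Phi[W]=2\chi(\rho)\rho^{-1}\re(e^{iM\rho}W)
\]
maps $\Y^\mu$ to $\X^\mu$, and
\begin{equation}\label{dPhi}
\partial_\beta\Phi[W]-\Phi[iMy_\beta W]\in\X^{\mu-1}
\quad\text{if } W\in\Y^\mu,\ \partial_\rho W\in\Y^{\mu-1}.
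\end{equation}
The \emph{profile} of a real function $\varphi$ is
$w=\frac12e^{-iM\rho}(u-iM^{-1}\partial_\rho u)$, where $u=\rho\varphi$. It satisfies
\begin{equation}\label{prof}
\begin{gathered}
u=2\re(e^{iM\rho}w),\qquad \partial_\rho u=2\re(iMe^{iM\rho}w),\\
\partial_\rho w=(2iM)^{-1}e^{-iM\rho}(\partial_\rho^2+M^2)u .
\end{gathered}
\end{equation}
If $\varphi$ lies in some $\X^\nu$, then $\varphi-\Phi[w]$ lies in all of them. In that
case $\varphi\in\X^\mu$ if and only if $w\in\Y^\mu$.

Finally, a map between open sets of Fr\'echet spaces is $C^\infty$ if and only if it
takes smooth curves to smooth curves \cite{KM}. We therefore allow all data to depend
smoothly on a parameter $\lambda$ in a compact interval. Then $\partial_\lambda$ is
counted among the factors of $Z$ and $L$, and the bounds defining $\sigma_\pm$ and
$\mu_B$ are taken over $\lambda$ too. The estimates of Lemmas
\ref{red}--\ref{wave} and of Section \ref{linkg} hold in this setting with the same
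proofs.

\section{Main Results}

The estimates for the linear equation which we need are proved, independently of this
section, in Section \ref{linkg}. They first give the representation $U$.

\begin{theorem}\label{cauchy}
For each $f\in E_\infty$, equation (\ref{nlkg}) has a unique solution
$\varphi\in C^\infty(\R,\mathcal S(\R^2))$ with $a(0)=f$. Each $U_g$, $g\in\mathcal P_F$,
preserves $E_\infty$. The action of the translations is a $C^\infty$ map
$\R^3\times E_\infty\to E_\infty$.
\end{theorem}
\textbf{Proof:} Let $B=f'$. By Theorem \ref{freeth} the coefficients of $D_B$ are in
$\X^0$. Apply Theorem \ref{energy} to (\ref{lin}) in both time directions. The solution
and all its derivatives decrease rapidly for $|t|\le|x|+C$, hence on each space-like
plane. Smoothness follows from the version with a parameter. \qed

\medskip
In the next four lemmas $B$ is given, and $A$ is not required to satisfy $A'=B$. Let $Q$
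be the primitive in $\rho$ of $\mathcal N_B-J$ with mean zero. It is again a finite
trigonometric sum, with Schwartz coefficients. If $\varphi$ has profile $w$, we call
$W=e^{-Q/\rho}w$ its \emph{reduced profile}. Put
$Sw=(2iM)^{-1}(w+e^{-2iM\rho}\bar w)$.

\begin{lemma}\label{red}
There is a real-linear operator
\begin{equation}\label{R}
\mathcal R=e^{-Q/\rho}Se^{Q/\rho}\Delta_H+(\text{terms of order}\le1\text{ in the }L_j),
\end{equation}
preserving each $\Y^\mu$, such that $\mathcal T=\rho\partial_\rho-J-\rho^{-1}\mathcal R$
has the following properties.\\
i) If $D_B\varphi=0$, the reduced profile of $\varphi$ satisfies $\mathcal TW=0$.\\
ii) If $W\in\bigcup_\nu\Y^\nu$ and $\mathcal TW\in\Y^{\mu-1}$, then
$\varphi=\Phi[e^{Q/\rho}W]$ satisfies $D_B\varphi\in\X^{\mu-2}$, and its reduced profile
lies in $W+\Y^{\mu-2}$.
\end{lemma}
\textbf{Proof:} Theorem \ref{freeth} and (\ref{dPhi}) give
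$G(\psi_B,\partial\psi_B)\in\rho^{-1}G_1(\xi(B))+\Y^{-2}$. By (\ref{coord}) and
(\ref{prof}), $\rho(\varphi,\partial\varphi)$ equals $\xi(w)$ plus $\rho^{-1}$ times a
first order operator in the $L_j$ applied to $u$. So (\ref{lin}) and (\ref{prof}) give
\begin{equation}\label{weq}
\partial_\rho w=\rho^{-1}\mathcal N_Bw+\rho^{-2}(S\Delta_H+\mathcal R_1)w,
\end{equation}
where $\mathcal R_1$ has order one and coefficients in $\Y^0$. Substitute
$w=e^{Q/\rho}W$. Since $e^{\pm Q/\rho}\in1+\Y^{-1}$ and
$\partial_\rho e^{Q/\rho}\in\rho^{-1}(\mathcal N_B-J)+\Y^{-2}$, this defines $\mathcal R$ and
proves i).

In ii), $w=e^{Q/\rho}W$ satisfies (\ref{weq}) with an error $e\in\Y^{\mu-2}$. By its
construction, the right side of (\ref{weq}) is $(2iM)^{-1}e^{-iM\rho}$ times a real
function. Hence $u=2\re(e^{iM\rho}w)$ satisfies
\[
\partial_\rho u=2\re(iMe^{iM\rho}w)+2\re(e^{iM\rho}e).
\]
This gives the statement on the profile. One more differentiation gives
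$\rho D_B(\rho^{-1}u)\in\Y^{\mu-2}$. The terms due to $\chi$ are supported in $\rho\le2$,
so they lie in every $\X^\nu$. \qed

\medskip
The eigenvalues of $J(y)$ may cross, and $J(y)$ need not be diagonalizable. We use the
following substitute for spectral projections.

\begin{lemma}\label{cut}
Let $\delta>0$ and $c\in\R$. There is a smooth map $J\mapsto P_c(J)$ of real
$2n\times2n$ matrices with these properties.\\
i) On the generalized eigenspace belonging to $\zeta$, $P_c(J)$ is a scalar. This scalar
is $0$ if $\re\zeta\le c$ and $1$ if $\re\zeta\ge c+\delta$.\\
ii) There is $c'>c$ such that, with all derivatives in $J$ and uniformly for bounded $J$,
\[
\tau^J(1-P_c)=O(\tau^{c+\delta})\quad(\tau\ge1),\qquad
\tau^JP_c=O(\tau^{c'})\quad(0<\tau\le1).
\]
iii) For $J=J_B(y)$, the operator
\[
I_ch(\rho)=\int_1^\rho(\rho/\tau)^J(1-P_c)h(\tau)\frac{d\tau}\tau
-\int_\rho^\infty(\rho/\tau)^JP_c\,h(\tau)\frac{d\tau}\tau
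\]
maps $\Y^c$ to $\Y^{c+\delta}$, and $(\rho\partial_\rho-J)I_ch=h$.
\end{lemma}
\textbf{Proof:} Take $2n+1$ distinct numbers $b_i\in\,]c,c+\delta[$. The open sets
$O_i$ of matrices with no eigenvalue on the line $\re\zeta=b_i$ cover the space of
matrices. Let $(\theta_i)$ be a smooth partition of unity with
$\operatorname{supp}\theta_i\subset O_i$. On $O_i$ let $\Pi_i(J)$ be the Riesz projection
for $\re\zeta>b_i$. Then $P_c=\sum\theta_i\Pi_i$ satisfies i).

Write $\tau^J\Pi_i$ and $\tau^J(1-\Pi_i)$ as Cauchy integrals of
$\tau^\zeta(\zeta-J)^{-1}$ over rectangles with one side on $\re\zeta=b_i$. On compact
subsets of $O_i$ the resolvent and its derivatives are bounded along these rectangles.
This gives ii), with $c'=\min b_i$. In iii), the bounds for $LI_ch$ follow from ii), and
those for the $\rho$-derivatives follow from the equation. \qed

\medskip
Write $\mu(A)=\mu_B(A)$. Then
\begin{equation}\label{mu}
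\rho^JA\in\Y^\nu\ \text{ for all }\nu>\mu(A),\qquad
\rho^JA\in\Y^\nu\ \Rightarrow\ \mu(A)\le\nu .
\end{equation}
For the first statement, apply Lemma \ref{cut} with $c=\mu(A)$ and $\delta=\nu-c$,
noting that $P_cA=0$. The second is linear algebra at fixed $y$.

From now on we fix $\eps\in\,]0,1/6[$, put $\gamma=1-3\eps$, and fix the $P_c$ with
$\delta=\eps$. For $k\in\mathbb Z$ and $l\ge0$ let $c(k,l)=(k+2)\eps-l(1-\eps)$ and
\begin{equation}\label{Wkl}
W_{k,0}=\rho^J(P_{k\eps}-P_{(k+1)\eps})A,\qquad
W_{k,l+1}=I_{c(k,l)-1}\,\rho^{-1}\mathcal RW_{k,l}.
\end{equation}
By Lemma \ref{cut} i), only finitely many $k$ contribute, all of them satisfy
$k\eps<\mu(A)$, and $\sum_kW_{k,0}=\rho^JA$. Moreover
$P_{k\eps}-P_{(k+1)\eps}=(1-P_{(k+1)\eps})P_{k\eps}$. So ii), iii) and induction on $l$
give
\[
W_{k,l}\in\Y^{c(k,l)},\qquad W_{k,l}\in\Y^{\mu_l},\qquad
\mu_l:=\mu(A)+2\eps-l(1-\eps).
\]
The approximate solutions of order $N\geq0$ are
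\begin{equation}\label{phiN}
W^{(N)}=\sum_k\sum_{l\le N}W_{k,l},\qquad \varphi^{(N)}=\Phi[e^{Q/\rho}W^{(N)}].
\end{equation}

\begin{lemma}\label{wave}
For each $A\in E_\infty$ there is a unique solution $\varphi=\Omega_BA$ of (\ref{lin})
such that $\varphi-\varphi^{(N)}\in\X^{\mu_{N+1}}$ for all $N$. Moreover:\\
i) its reduced profile lies in $\rho^JA+\Y^{\mu(A)-\gamma}$, and
\begin{equation}\label{asym}
\varphi-\Phi[\rho^JA]\in\X^{\mu(A)-\gamma};
\end{equation}
ii) if $\varphi\in\X^\nu$, then $\mu(A)\le\nu$;\\
iii) $\Omega_B$ is a linear bijection onto the solutions of (\ref{lin}) with data in
$E_\infty$, and both $\Omega_BA$ and $\Omega_B^{-1}\varphi$ depend smoothly on
parameters;\\
iv) $\varphi'=\psi_{A'}$.
\end{lemma}
\textbf{Proof:} We have
$\mathcal TW^{(N)}=-\rho^{-1}\mathcal R\sum_kW_{k,N}\in\Y^{\mu_N-1}$. So
$D_B\varphi^{(N)}\in\X^{\mu_N-2}$ by Lemma \ref{red}. For large $N$, Theorem
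\ref{energy} ii) gives a unique solution in $\varphi^{(N)}+\X^{\mu_N}$. Since
$\varphi^{(N+1)}-\varphi^{(N)}\in\X^{\mu_{N+1}}$ for every $N$, this solution is
independent of $N$ and has the stated property. It is linear in $A$ by uniqueness.

The case $N=0$, where $\mu_1=\mu(A)-\gamma$, gives i). If $\varphi\in\X^\nu$, then i) and
(\ref{mu}) give $\mu(A)\le\max(\nu,\mu(A)-\gamma)$. This proves ii), and with it the
injectivity of $\Omega_B$.

Now let $\varphi$ be any solution with data in $E_\infty$. By Theorem \ref{energy} i),
$\varphi\in\X^\nu$ for some $\nu$. Let $W$ be its reduced profile and put
\[
\widetilde W=I_{\nu-1}\,\rho^{-1}\mathcal RW\in\Y^{\nu-1+\eps}.
\]
Then $(\rho\partial_\rho-J)(W-\widetilde W)=0$. Hence $W-\widetilde W=\rho^JA$, where
$A=(W-\widetilde W)|_{\rho=1}$ is a Schwartz function. By (\ref{mu}), $\mu(A)\le\nu$, so
i) gives
\[
\varphi-\Omega_BA\in\X^{\nu-\gamma}.
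\]
Repeat the argument with this difference. After finitely many steps the remainder
vanishes, by the uniqueness in Theorem \ref{energy} ii). Thus $\Omega_B$ is onto. Both
constructions consist of finitely many steps which are valid with a parameter. This
proves iii).

Let $p$ be the projection $w\mapsto w'$. By (H), $pJ=pQ=0$ and
$p\mathcal R=S\Delta_Hp$. In particular $p$ vanishes on the generalized eigenspaces with
$\zeta\ne0$. So $pP_c$ is a scalar multiple of $p$, and $ph=0$ implies $pI_ch=0$. By
Lemma \ref{cut} i), $pW_{-1,0}=A'$ and $pW_{k,0}=0$ for $k\ne-1$. It follows that
$pW_{k,l}=0$ for $k\neq-1$. Since $c(-1,l)<0$ for $l\ge1$, the profile of the free field
$\varphi'$ tends to $A'$. Theorem \ref{freeth} now gives iv). \qed

\begin{lemma}\label{norms}
Let $A\ne0$ and $\mu=\mu_B(A)$, and let $\varphi$ satisfy (\ref{asym}).\\
i) For $z\in\R^3$, $\varphi(\cdot-z)$ satisfies (\ref{asym}) with $U^1_zA$ and $U^1_zB$ in
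place of $A$ and $B$. The numbers $\mu$ and $\sigma_\pm$ are unchanged.\\
ii) As $t\to+\infty$,
\[
\big\|a(t)-V(t)[(1+t/y^0)^JA]\big\|_E=O(t^{\mu-\gamma}),\qquad
\|a(t)\|_E=t^{\mu+o(1)} .
\]
\end{lemma}
\textbf{Proof:} Let $W=\rho^JA$ and $\mu<\nu<\mu+3\eps$. Then $W\in\Y^\nu$,
$\partial_\rho W\in\Y^{\nu-1}$ and $\nu-1<\mu-\gamma$.

Shifting $\rho$ by $z\cdot y$ in (\ref{N}) and taking the mean gives
$J_{U^1_zB}=e^{-iMz\cdot y}J_Be^{iMz\cdot y}$. So $\mu$ and $\sigma_\pm$ are invariant,
and $W$ is to be replaced by $e^{-iMz\cdot y}W$. By (\ref{dPhi}), the $s$-derivative of
\[
\Phi[e^{-i(1-s)Mz\cdot y}W](X-sz),\qquad0\le s\le1,
\]
is bounded in $\X^{\nu-1}$. Integration in $s$ proves i).

Put $A_t=(1+t/y^0)^JA$. As in (\ref{mu}), its Schwartz seminorms are $O(t^\nu)$. By
Theorem \ref{freeth} and (\ref{dPhi}), the functions $\psi_{A_t}$ and
$\partial_\beta\psi_{A_t}$ agree at time $t$ with $\Phi[A_t]$ and $\Phi[iMy_\beta A_t]$,
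up to $O(t^{\nu-1})$ in $L^2$. At time $t$ we have $t/y^0=\rho$, and
$(1+\rho)^JA\in W+\Y^{\nu-1}$. A second use of (\ref{dPhi}) gives the first estimate of
ii) in $H^1\times L^2$, hence in $E$.

Since $\varphi\in\X^\nu$, all Sobolev norms of $a(t)$ are $O(t^\nu)$. For a lower bound,
take $b\in\,]\mu-\gamma,\mu[$ arbitrarily close to $\mu$, and $y_*\in H$, such that
$J(y_*)$ has no eigenvalue on $\re\zeta=b$ and $\Pi A(y_*)\ne0$. Here $\Pi$ is the Riesz
projection for $\re\zeta>b$. In a neighborhood of $y_*$,
\[
0<c\le|\Pi A|=|\rho^{-J}\Pi W|\le C\rho^{-b}|W| .
\]
By (\ref{asym}) and (\ref{dPhi}), for large $t$ we get
$|\varphi|+|\partial_t\varphi|\ge ct^{b-1}$ on a set of area at least $ct^2$. Thus
$\|a(t)\|_{H^1\times L^2}\ge ct^b$. The inequality
$\|a\|_{H^1\times L^2}^2\le C\|a\|_E\|a\|_{H^{3/2}\times H^{1/2}}$ gives
$\|a(t)\|_E\ge ct^{2b-\nu}$. Let $b$ and $\nu$ tend to $\mu$. \qed

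\medskip
The operators $I_c$ refer to the hyperboloid $\rho=1$, hence to the origin. To state the
main result we choose this origin covariantly. For $B\ne0$ consider
\[
\Theta_B(z)=\int_H\big|\nabla_H(e^{iMz\cdot y}B)\big|^2dy,\qquad z\in\R^3 .
\]
This is a quadratic polynomial in $z$, with leading part
$\int|\nabla_H(z\cdot y)|^2|MB|^2dy$. The leading part is positive definite, because for
$z\ne0$ the function $z\cdot y$ is not constant on any open subset of $H$. So $\Theta_B$
has a unique minimum point $z(B)$, which is a smooth function of $B\ne0$. From
$\Theta_{U^1_gB}(gz)=\Theta_B(z)$ we get
\begin{equation}\label{origin}
z(U^1_gB)=g\,z(B),\qquad B\ne0 .
\end{equation}
Put $z(0)=0$. For $A\in E_\infty$ and $z=z(A')$, let $a^{(N)}(A)(t)$ be the Cauchy data at
time $t$ of $\varphi^{(N)}(\cdot-z)$, where (\ref{phiN}) is formed with $U^1_{-z}A$ and
$B=U^1_{-z}A'$. Below, $\sigma_\pm=\sigma_\pm(A')$.

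\begin{theorem}\label{main}
Assume (H) and let $0<\eps<1/6$. There is a map $\Omega_+:E_\infty\to E_\infty$ with the
following properties, where $a(A)$ denotes the solution of (\ref{nlkg}) with initial data
$\Omega_+(A)$ and $t\to+\infty$.\\
i) $\Omega_+$ is a $C^\infty$ diffeomorphism of $E_\infty$ onto $E_\infty$, and
$\Omega_+(A)'=A'$.\\
ii) $U_g\circ\Omega_+=\Omega_+\circ U^1_g$ on $E_\infty$, for all $g\in\mathcal P_F$.\\
iii) $\|a(A)-a^{(+)}(A)\|_E=O(t^{\sigma_+-1+3\eps})$. If $\tilde A\ne A$,
$\tilde A'=A'$ and $\mu=\mu_{A'}(A-\tilde A)$, then
\begin{gather*}
\|a(A)-a(\tilde A)\|_E=t^{\mu+o(1)},\\
\big\|a(A)-a(\tilde A)-\big(a^{(+)}(A)-a^{(+)}(\tilde A)\big)\big\|_E=O(t^{\mu-1+3\eps}).
\end{gather*}
iv) For every $N\geq0$,
\[
\|a(A)-a^{(N)}(A)\|_E=O(t^{\nu_N}),\qquad \nu_N=\sigma_++2\eps-(N+1)(1-\eps).
\]
As soon as $\nu_N<\sigma_-$, no other solution with data in $E_\infty$ satisfies this
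estimate.
\end{theorem}
\textbf{Proof:} Let $\Omega^0(A)$ be the Cauchy data of $\Omega_{A'}A$. By Lemma
\ref{wave} iv), $\Omega_{A'}A$ solves (\ref{nlkg}) and $\Omega^0(A)'=A'$. By Lemma
\ref{wave} iii) and iv), $\Omega^0$ is a diffeomorphism of $E_\infty$. Its inverse sends
$f$ to $\Omega_{f'}^{-1}\varphi$, where $\varphi$ is the solution with data $f$.

Let $\Lambda\in\mathcal P_F$ be a Lorentz transformation. It preserves $\rho$ and the
spaces $\Y^\mu$. When $A$ is replaced by $U^1_\Lambda A$, the objects $J$, $Q$,
$\mathcal R$ and $W_{k,l}$ are transformed by $y\mapsto\Lambda^{-1}y$. By Theorem
\ref{cauchy}, $U_\Lambda\Omega^0(A)\in E_\infty$. The solutions with data
$U_\Lambda\Omega^0(A)$ and $\Omega^0(U^1_\Lambda A)$ satisfy the same linear equation
(\ref{lin}), and their reduced profiles differ by an element of $\bigcap_\mu\Y^\mu$. By
Theorem \ref{energy} they coincide:
\begin{equation}\label{lor}
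U_\Lambda\Omega^0(A)=\Omega^0(U^1_\Lambda A),\qquad A\in E_\infty .
\end{equation}

Next consider the set $\mathcal O_\eps=\{A:\sigma_+-\sigma_-<\gamma\}$. It is open and
invariant under $\mathcal P_F$, it is defined by a condition on $A'$ only, and it contains
$\{A'=0\}$. Let $A\in\mathcal O_\eps$ and $z\in\R^3$. By Lemma \ref{norms} i), the solutions
with data $U_z\Omega^0(A)$ and $\Omega^0(U^1_zA)$ differ by a solution of (\ref{lin}) in
$\X^{\sigma_+-\gamma}$. Since $\sigma_+-\gamma<\sigma_-$, this difference is zero by Lemma
\ref{wave} ii) and iii). So $\Omega^0$ intertwines all of $\mathcal P_F$ on
$\mathcal O_\eps$.

We define
\begin{equation}\label{Omega}
\Omega_+(A)=U_z\,\Omega^0(U^1_{-z}A),\qquad z=z(A').
\end{equation}
Then $\Omega_+(A)'=A'$, and $\Omega_+$ has the inverse
$f\mapsto U^1_z(\Omega^0)^{-1}(U_{-z}f)$ with $z=z(f')$. Both maps are smooth where the
free part is not zero. On $\mathcal O_\eps$ they coincide with $\Omega^0$ and its inverse.
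These two open sets cover $E_\infty$, which proves i).

Statement ii) is known on $\mathcal O_\eps$. Let $A'\ne0$ and $z=z(A')$, and let
$g\in\mathcal P_F$ have linear part $\Lambda$. If $\tau_z$ denotes the translation by $z$,
then $\tau_{gz}\Lambda=g\tau_z$. So (\ref{origin}) and (\ref{lor}) give
\[
\Omega_+(U^1_gA)=U_{gz}\,\Omega^0(U^1_\Lambda U^1_{-z}A)
=U_{gz}U_\Lambda\,\Omega^0(U^1_{-z}A)=U_g\,\Omega_+(A).
\]

Statement iii) follows from Lemma \ref{norms}, applied to $\Omega_BU^1_{-z}A$ and to
$\Omega_BU^1_{-z}(A-\tilde A)$ with $B=U^1_{-z}A'$. The estimate in iv) follows from Lemma
\ref{wave} and the translation invariance of $\X^\mu$.

Finally, suppose that $a(A)-a(\tilde A)=O(t^\nu)$ in $E$, with $\nu<\sigma_-\le0$. The free
energy is conserved, so $\tilde A'=A'$. If $\tilde A\ne A$, then iii) gives
$\sigma_-\le\mu\le\nu$, which is impossible. By i), this proves the uniqueness in iv). \qed

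\medskip
Time reflection gives an operator $\Omega_-$ with the same properties. The scattering
operator $\Omega_+^{-1}\circ\Omega_-$ is then a diffeomorphism of $E_\infty$ which commutes
with $U^1$. We now determine how far the first approximation $a^{(+)}$ alone defines a wave
operator.

\begin{theorem}\label{sharp}
Let $\mathcal O=\{A\in E_\infty:\sigma_+-\sigma_-<1\}$.\\
i) For $A\in\mathcal O$, exactly one solution with data in $E_\infty$ satisfies
\begin{equation}\label{rate}
\|a(t)-a^{(+)}(A)(t)\|_E=O(t^{\nu})\quad\text{for some }\nu<\sigma_- .
\end{equation}
The map $\Omega^c:A\mapsto a(0)$ is a diffeomorphism of $\mathcal O$ onto itself. It
intertwines $U^1$ and $U$, and equals $\Omega_+$ where $\sigma_+-\sigma_-<1-3\eps$.\\
ii) For (\ref{hard}) with $m=1$, $\mathcal O=\{\|A_2\|_{L^\infty}<1\}$. For every $A_2$ with
$\|A_2\|_{L^\infty}=1$ there is $A_1\in C_0^\infty(H)$ such that
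$\Omega^c(A_1,\lambda A_2)$ is unbounded in $E_\infty$ as $\lambda\uparrow1$.
\end{theorem}
\textbf{Proof:} Each $A\in\mathcal O$ lies in $\mathcal O_\eps$ for small $\eps$. So i)
follows from Theorem \ref{main} and the uniqueness argument at the end of its proof.

In ii), the description of $\mathcal O$ follows from (\ref{Jhard}). Choose $y_*$ and
$\theta$ with $A_2(y_*)=ie^{2i\theta}$. Choose $A_1$ vanishing at $y_*$ together with its
gradient, and with $\Delta_HA_1(y_*)=e^{i\theta}$. For $1/2\le\lambda\le1$ put
\[
A^\lambda=(A_1,\lambda A_2),\qquad B=\lambda A_2,\qquad\sigma=\lambda/2,\qquad
\ell(w)=\operatorname{Im}(e^{-i\theta}w_1).
\]
For (\ref{hard}), $J$, $Q$ and $\mathcal R$ do not mix the two components. At $y_*$ we have
$(Jw)_1=\sigma e^{2i\theta}\bar w_1$, so $\ell\circ J=-\sigma\ell$. The first component of
$\rho^JA^\lambda$ vanishes at $y_*$ with its gradient, and its Laplacian there is
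$\rho^\sigma e^{i\theta}$. By (\ref{R}),
\[
\ell(\mathcal R\rho^JA^\lambda)(y_*)
=-\tfrac12\rho^\sigma\big(1+\cos(2\rho+2\theta)\big)+O(\rho^{\sigma-1}).
\]
Fix $\eps$, and let $W$ be the reduced profile of $\Omega_BA^\lambda$. By Lemma \ref{wave}
with the parameter $\lambda$, $W-\rho^JA^\lambda\in\Y^{1/2-\gamma}$ uniformly up to
$\lambda=1$. So at $y_*$ the equation $\mathcal TW=0$ gives
\[
\partial_\rho\big(\rho^\sigma\ell(W)\big)
=-\tfrac12\rho^{\lambda-2}\big(1+\cos(2\rho+2\theta)\big)+O(\rho^{-2+3\eps}).
\]
The oscillating term has a uniformly bounded integral. Hence, for $\lambda<1$,
\begin{equation}\label{pole}
\lim_{\rho\to\infty}\rho^\sigma\ell(W)(\rho,y_*)=-\frac1{2(1-\lambda)}+O(1),
\end{equation}
with $O(1)$ uniform in $\lambda$.

For $\lambda<1$ write $\Omega^c(A^\lambda)=\Omega^0(A^\lambda+C^\lambda)$, where
$(C^\lambda)'=0$. Let $W^c$ be the reduced profile of this solution. The solution is also
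given by Lemma \ref{wave} with a sufficiently small $\eps'\le\eps$. So
$W^c-\rho^JA^\lambda\in\Y^\nu$ for some $\nu<-\sigma$ with $\nu\le1/2-\gamma$. In
particular $\rho^\sigma\ell(W^c)(\rho,y_*)\to0$.

The reduced profile of $\Omega_BC^\lambda$ is $W^c-W\in\Y^{1/2-\gamma}$. By Lemma
\ref{wave} ii) and i), it lies in $\rho^JC^\lambda+\Y^{1/2-2\gamma}$. Here
$1/2-2\gamma<-1/2$, because $\eps<1/6$. Apply $\rho^\sigma\ell$ at $y_*$ and let
$\rho\to\infty$. By (\ref{pole}),
\[
\ell(C^\lambda(y_*))=\frac1{2(1-\lambda)}+O(1).
\]
Bounded subsets of $E_\infty$ are relatively compact, and $(\Omega^0)^{-1}$ is continuous.
Therefore $\Omega^c(A^\lambda)$ is unbounded. \qed

\medskip
For small $A_2$, the solution of (\ref{hard}) obtained by contraction in \cite{T} satisfies
(\ref{rate}). So $\Omega^c$ extends the operator constructed there.

The rate in (\ref{rate}) is needed. Let $A_2\ne0$ and
$0\le\alpha<\alpha'<\frac12\|A_2\|_{L^\infty}$. Take $C_1\neq0$ supported in
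$\{|A_2|>2\alpha'\}$, with values in the eigenline of $J$ belonging to the negative
eigenvalue. By Theorem \ref{main} iii), $a(A)$ and $a(A_1+C_1,A_2)$ differ by
$o(t^{-\alpha})$. In particular, the uniqueness stated in \cite{T} under the sole condition
$\|a-a^{(+)}\|_E\to0$ has to be read with a rate of convergence.

\section{The linear K-G equation}\label{linkg}

It remains to prove the estimates used above. Let
\[
D\varphi=(\square+M^2)\varphi-\Gamma\,(\varphi,\partial\varphi),
\]
where $\Gamma$ is a real matrix with entries in $\X^0$. The idea of using the equation to
gain decrease near the light cone is due to Klainerman \cite{K93}.

\begin{theorem}\label{energy}
There is $K\ge0$, with $K=0$ if $\Gamma=0$, such that:\\
i) the solution of $D\varphi=0$ with data in $E_\infty$ lies in $\X^\mu$ for all
$\mu>K+1$;\\
ii) if $\mu<-K$ and $h\in\X^{\mu-2}$, then $D\varphi=h$ has exactly one solution in
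$\X^\mu$.
\end{theorem}
\textbf{Proof:} On bounded time intervals the coefficients and their derivatives are
bounded. So the Cauchy problem is well posed in $C^\infty(\R,\mathcal S(\R^2))$, by the usual
weighted energy estimates. Put $e(\phi)=(\|\partial\phi\|_{L^2}^2+\|M\phi\|_{L^2}^2)^{1/2}$,
and let $|Z|$ be the number of factors of $Z$. Since $|Z\Gamma|\le C(1+t)^{-1}$ and $Z$
commutes with $\square$, we have for $t\ge0$
\begin{equation}\label{en}
\begin{gathered}
\Big|\frac d{dt}e(\phi)\Big|\le\frac K{1+t}\,e(\phi)+\|D\phi\|_{L^2},\\
\|[D,Z]\phi\|_{L^2}\le\frac{C_Z}{1+t}\sum_{|\tilde Z|<|Z|}e(\tilde Z\phi).
\end{gathered}
\end{equation}
The constant $K$ depends only on $M$ and $\sup(1+t)|\Gamma|$.

In case i), Gr\"onwall's lemma and induction on $|Z|$ give
\begin{equation}\label{eZ}
e(Z\varphi)\le C_Z(1+t)^{\mu-1}.
\end{equation}
In case ii), multiply $h$ by $\chi_0(X/T)$, where $\chi_0\in C_0^\infty(\R^3)$ equals $1$
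near $0$. The functions $Z(\chi_0(X/T))$ are bounded uniformly for $T\ge1$. Solve the
equation with zero data at a large time. By (\ref{en}), the solutions satisfy
\[
e(Z\varphi)(t)\le\int_t^\infty\Big(\frac{1+s}{1+t}\Big)^K\|DZ\varphi(s)\|_{L^2}\,ds .
\]
Induction on $|Z|$ gives (\ref{eZ}) uniformly in $T$. A subsequence converges, as
$T\to\infty$, to a smooth solution on $t\ge0$ satisfying (\ref{eZ}). For uniqueness, a
solution of $D\varphi=0$ in $\X^\mu$ satisfies
$e(\varphi)(0)\le(1+t)^Ke(\varphi)(t)\to0$.

In both cases we now prove, by induction on $N$, that for all $Z$
\begin{equation}\label{ind}
|Z\varphi|\le C(1+t)^{\mu-1}\kappa^{-N},\qquad t\ge0 .
\end{equation}
For $N=0$ this follows from (\ref{eZ}) and Sobolev's inequality. Assume (\ref{ind}) for
$N$, and put $b=(1+t)^{\mu-1}\kappa^{-N-1}$ and $r=|x|$. Let $\phi$ be a component of
$Z\varphi$, with mass $m$. Since $|Z\Gamma|\le C\kappa^{-1}$, we have
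$(\square+m^2)\phi=O(b)$.

In the region $r\le t$, $t\ge1$, the identity $\partial_j=t^{-1}(L_j-x_j\partial_t)$ gives
\[
\square\phi=(\rho/t)^2\partial_t^2\phi+O(t^{-1})\sum_{|\tilde Z|\le2}|\tilde Z\phi| .
\]
Both $\rho/t$ and $1/t$ are $O(\kappa^{-1})$ there. So $\square\phi=O(b)$, and
$\phi=O(b)$.

Choose $r_0\ge1$ with $(N+1)(N+2)\le m^2r_0^2/2$. In the region $r\ge\max(t,r_0)$ we have
$\kappa\simeq r$. We use $\partial_t=r^{-1}(\sum_{j=1,2}x_jL_j/r-t\partial_r)$ and
$\Delta=\partial_r^2+r^{-1}\partial_r+r^{-2}L_3^2$. With $q=1-t^2/r^2\in[0,1]$ they give
\[
\square\phi=-q\,\partial_r^2\phi+O(r^{-1})\sum_{|\tilde Z|\le2}|\tilde Z\phi|,
\qquad\text{so}\qquad m^2\phi-q\,\partial_r^2\phi=O(b).
\]
Fix $t$ and the direction of $x$. For $\delta>0$ let
\[
v=\pm\phi-C_1(1+t)^{\mu-1}r^{-N-1}-\delta r .
\]
If $C_1$ is large, independently of $t$, $\delta$ and the direction, then
$m^2v-q\,\partial_r^2v\le0$ in the region, and $v\le0$ at $r=r_0$ when $t\le r_0$. Also
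$v\to-\infty$ as $r\to\infty$. So a positive maximum of $v$ would be attained either at an
interior point, where $\partial_r^2v\le0$, or at $r=t$, where $q=0$. In both cases
$m^2v\le0$ at that point, a contradiction. Letting $\delta\to0$ gives $\phi=O(b)$.

The rest of the half space is bounded, so (\ref{ind}) holds for $N+1$. In case ii) the data
at $t=0$ are therefore in $E_\infty$, and we continue the solution to $t<0$. \qed

\medskip
The last result is classical; see \cite[\S7.2]{H}, and \cite{Sus} for short range
perturbations. We include a proof of the form that we have used.

\begin{theorem}\label{freeth}
For $A\in\mathcal S(H)$, the profile of $\psi_A$ lies in $A+\Y^{-1}$. The map
$A\mapsto\psi_A-\Phi[A]$ is continuous from $\mathcal S(H)$ to $\X^{-1}$.
\end{theorem}
\textbf{Proof:} By Theorem \ref{energy} with $\Gamma=0$, the profile $w$ of $\psi_A$ is in
$\Y^{3/2}$. By (\ref{coord}) and (\ref{prof}) it satisfies
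\[
\partial_\rho w=\rho^{-2}(2iM)^{-1}\Delta_H(w+e^{-2iM\rho}\bar w).
\]
Successive integrations give $w\in\Y^{1/2}$, then $w\in\Y^0$, and then
$w\in w_\infty+\Y^{-1}$ with $w_\infty\in\mathcal S(H)$. At each step the seminorms are
bounded by seminorms of $A$.

For fixed $y$, the phase $\tilde y\mapsto y\cdot\tilde y=\cosh\operatorname{dist}(y,\tilde y)$
has the single critical point $y$, and its Hessian there is the identity. Stationary phase
in (\ref{free}) gives $\rho\,\psi_A(\rho y)=2\re(e^{iM\rho}A(y))+o(1)$. Hence
$w_\infty=A$. \qed

\end{document}
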